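\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,amsmath,hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Nuclear dimension, eigenvalues, and $n$-comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of Robert's theorem that nuclear dimension $n$ implies
$n$-comparison in the Cuntz semigroup. The proof comes down to comparing the
eigenvalues of two matrices. It uses no sequence algebras and no prior result
on nuclear dimension.
\end{abstract}

\maketitle

\section{Introduction}

The nuclear dimension of Winter and Zacharias \cite{wz1} counts the order 0 maps
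needed to approximate a C$^*$-algebra through finite dimensional ones. One of
its basic uses is to bound the failure of comparison between positive elements:
by a theorem of Robert \cite{robert}, nuclear dimension $n$ implies
$n$-comparison in the Cuntz semigroup. In this paper that theorem is proved
directly from the definitions.

The first result of this kind is due to Toms and Winter \cite[Lemma 6.1]{tw},
and concerns simple unital algebras of finite decomposition rank. Ortega,
Perera, and R\o rdam \cite{opr} isolated $n$-comparison as a property of ordered
semigroups and tied it to stability and to the corona factorization property.
Robert's theorem made their results available under finite nuclear dimension.

Let us fix the terminology. We write c.p.c.\ for completely positive and
contractive. A c.p.c.\ map has order 0 if it sends orthogonal positive elements
to orthogonal elements.

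\begin{definition}\label{nc}
A C$^*$-algebra $A$ has nuclear dimension at most $n$ if there are finite
dimensional C$^*$-algebras $F_\lambda^i$ and nets of c.p.c.\ maps
\[
A\xrightarrow{\ \psi_\lambda^i\ }F_\lambda^i\xrightarrow{\ \phi_\lambda^i\ }A,
\qquad i=0,\dots,n,
\]
such that each $\phi_\lambda^i$ has order 0 and
$\sum_{i=0}^n\phi_\lambda^i\psi_\lambda^i(a)\to a$ for every $a\in A$.
\end{definition}

For positive elements $a,b$ of a C$^*$-algebra, $a\precsim b$ means that $a$ is
a norm limit of elements $r^*br$. The Cuntz semigroup $Cu(A)$ consists of the
classes $[a]$ of $(A\otimes\mathcal K)^+$ under this preorder, with direct sum
as addition.

\begin{definition}
An ordered semigroup has $n$-comparison if $x\leq y_0+\dots+y_n$ whenever for
each $i$ there is $k_i\in\mathbb N$ with $(k_i+1)x\leq k_iy_i$.
\end{definition}

We prove the theorem in the stronger form obtained in \cite{robert}. The algebra
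need not be separable, unital, or simple.

\begin{theorem}[Robert]\label{main}
Let $A$ have nuclear dimension at most $n$. If $x,y_0,\dots,y_n\in Cu(A)$
satisfy $k_ix\leq k_iy_i$ for some integers $k_i\geq 1$, then
$x\leq\sum_{i=0}^ny_i$. In particular, $Cu(A)$ has $n$-comparison.
\end{theorem}

The only earlier proof known to us is that of \cite{robert}, and we keep its
plan: map down to the finite dimensional algebras, cancel $k_i$, and map back.
In \cite{robert} the cancellation takes place in the Cuntz semigroup of
$\prod_\lambda F_\lambda^i/\bigoplus_\lambda F_\lambda^i$. This requires the
existence of asymptotically order 0 maps $\psi_\lambda^i$
\cite[Proposition 3.2]{wz1}, the action of general order 0 maps on Cuntz
semigroups, and the passage of unperforation to products and to quotients.
None of these is invoked here. Instead, a rescaling and a product of two
$2\times2$ matrices show that $\psi_\lambda^i$ nearly preserves absolute values.
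Then $k_i$ cancels because tensoring a matrix with $1_{k_i}$ merely repeats its
eigenvalues.

The first of these steps, Lemma \ref{abs}, is a form of
\cite[Proposition 3.2]{wz1} with a shorter proof. Its ingredients have
precedents. That domination transmits approximate orthogonality is the
observation behind \cite[Propositions 3.1 and 3.2]{wz1}. Rescaling order 0 maps
block by block is a device used by Li, Liao, and Winter \cite{llw}; here it
spares us the selection of summands, and the resulting error estimate, of
\cite{wz1}. The link between preserving orthogonality and preserving absolute
values goes back to Gardner \cite{gardner}.

Section 2 contains the whole proof. Section 3, on which nothing else depends,
records what the argument gives for infinitely many order 0 maps.

\section{Proof of Theorem \ref{main}}

Let us first list the standard facts to be used. Cuntz comparison of positive
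elements satisfies $[c^m]=[c]$ and $[c+d]\leq[c]+[d]$; if $c\leq d$ then
$c\precsim d$; and the set $\{c: c\precsim d\}$ is closed (see
\cite[Section 2]{kr}). If $F$ is finite dimensional and $\phi\colon F\to A$ is
c.p.c.\ of order 0, then
\begin{equation}\label{structure}
\phi(z)=h\pi(z)\qquad(z\in F),
\end{equation}
where $h=\phi(1)$ and $\pi\colon F\to A^{**}$ is a $*$-homomorphism whose range
commutes with $h$ (see \cite[Theorem 3.3]{wz2}).

\emph{Notation.} A map and its entrywise extensions to matrices are denoted by
the same letter. We write $|x|=(x^*x)^{1/2}$ and
$c\otimes1_k=\mathrm{diag}(c,\dots,c)$. Scalars stand for multiples of the unit,
taken in the bidual if necessary.

We treat one index $i$ at a time. Until the proof of the theorem,
$\psi_\lambda\colon A\to F_\lambda$ and $\phi_\lambda\colon F_\lambda\to A$ are
nets of c.p.c.\ maps, with $F_\lambda$ finite dimensional and $\phi_\lambda$ of
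order 0, such that for all $k\geq1$, $y\in M_k(A)^+$ and $\epsilon>0$,
\begin{equation}\label{dom}
\phi_\lambda\psi_\lambda(y)\leq y+\epsilon\quad\text{for all large }\lambda.
\end{equation}
This holds for each $i$ in Definition \ref{nc}, since
$\phi_\lambda^i\psi_\lambda^i(y)\leq\sum_j\phi_\lambda^j\psi_\lambda^j(y)\to y$.

We may assume that $\|\phi_\lambda(e)\|=1$ whenever $e$ is the unit of a simple
summand of $F_\lambda$. Indeed, delete the summands on which $\phi_\lambda$
vanishes, and on each of the others divide $\phi_\lambda$ and multiply
$\psi_\lambda$ by $\|\phi_\lambda(e)\|$. Different summands have orthogonal
images, so $\phi_\lambda$ is still c.p.c.\ of order 0. The map $\psi_\lambda$ is
still c.p.c., and $\phi_\lambda\psi_\lambda$ has not changed.

\begin{lemma}\label{abs}
With this normalization,
$\big\|\psi_\lambda(|x|)-|\psi_\lambda(x)|\big\|\to0$ for all $x\in M_k(A)$.
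\end{lemma}

\begin{proof}
Write $\phi_\lambda=h\pi$ as in \eqref{structure}, and let $p\in A^{**}$ be the
spectral projection of $h$ at $\{1\}$. Then $\rho_\lambda=p\pi$ is a
$*$-homomorphism, and $\phi_\lambda-\rho_\lambda=(h-p)\pi$ is completely
positive. If $e$ is the unit of a simple summand, then $\rho_\lambda(e)$ is the
spectral projection of $\phi_\lambda(e)$ at $\{1\}$, which is non-zero because
some state of $A$ takes the value 1 on $\phi_\lambda(e)$. So $\rho_\lambda$ is
injective, and hence completely isometric.

Let $w=\left(\begin{smallmatrix}0&x^*\\x&0\end{smallmatrix}\right)$ and consider
the orthogonal positive elements
\[
y_\pm=|w|\pm w=\begin{pmatrix}|x|&\pm x^*\\ \pm x&|x^*|\end{pmatrix}.
\]
Given $\epsilon>0$, we have
$\rho_\lambda\psi_\lambda(y_\pm)\leq\phi_\lambda\psi_\lambda(y_\pm)\leq
y_\pm+\epsilon$ for large $\lambda$. For positive $c$ and $d$, the number
$\|c^{1/2}d^{1/2}\|^2=\|d^{1/2}cd^{1/2}\|=\|c^{1/2}dc^{1/2}\|$ increases with
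both $c$ and $d$. Therefore
\[
\|\psi_\lambda(y_+)^{1/2}\psi_\lambda(y_-)^{1/2}\|^2
\leq\|(y_++\epsilon)(y_-+\epsilon)\|=\epsilon(2\|x\|+\epsilon)
\]
for large $\lambda$. It follows that
$\|\psi_\lambda(y_+)\psi_\lambda(y_-)\|\to0$. The upper left corner of this
product is $\psi_\lambda(|x|)^2-|\psi_\lambda(x)|^2$, and the inequality
$\|c-d\|\leq\|c^2-d^2\|^{1/2}$, valid for positive $c$ and $d$, finishes the
proof.
\end{proof}

\begin{lemma}\label{eigen}
Let $F$ be finite dimensional, let $c,d\in F$ be selfadjoint, and let
$z\in M_k(F)$. If $c\otimes1_k\leq|z|$ and $|z^*|\leq d\otimes1_k$, then
$c\leq udu^*$ for some unitary $u\in F$.
\end{lemma}

\begin{proof}
We may assume that $F$ is a full matrix algebra. Let $\mu_j$ denote the $j$-th
largest eigenvalue, counted with multiplicity. It is monotone by the min-max
principle, so
\[
\mu_j(c)=\mu_{kj}(c\otimes1_k)\leq\mu_{kj}(|z|)=\mu_{kj}(|z^*|)
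\leq\mu_{kj}(d\otimes1_k)=\mu_j(d).
\]
Let $u$ carry an ordered orthonormal eigenbasis of $d$ to one of $c$.
\end{proof}

\begin{proposition}\label{one}
Let $a,b\in A^+$ satisfy $a\otimes1_k\precsim b\otimes1_k$ in $M_k(A)$, and let
$\epsilon>0$. For all large $\lambda$ there is $t\in A$ such that
$\phi_\lambda\psi_\lambda(a)\leq tbt^*+4\epsilon$.
\end{proposition}

\begin{proof}
Since $a^2\otimes1_k\precsim b^2\otimes1_k$, there is $r\in M_k(A)$ such that
$x=(b\otimes1_k)r$ satisfies $\big\||x|-a\otimes1_k\big\|<\epsilon$. Put
$b'=\|r\|b$. Then $xx^*\leq(b'\otimes1_k)^2$, whence $|x^*|\leq b'\otimes1_k$.
By Lemma \ref{abs}, applied to $x$ and to $x^*$, for large $\lambda$ we have
\[
(\psi_\lambda(a)-\epsilon)\otimes1_k\leq|\psi_\lambda(x)|
\quad\text{and}\quad
|\psi_\lambda(x)^*|\leq(\psi_\lambda(b')+\epsilon)\otimes1_k.
\]
Lemma \ref{eigen} gives a unitary $u\in F_\lambda$ such that
\begin{equation}\label{down}
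\psi_\lambda(a)\leq u\psi_\lambda(b')u^*+2\epsilon.
\end{equation}

Write $\phi_\lambda=h\pi$ and set $s_m=h^{1/m}\pi(u)$. These contractions lie in
$A$, because $h\pi(u)\in A$ and $h^{1/m}$ is a limit of polynomials in $h$
without constant term. For $z\in F_\lambda$ we have
$s_m\phi_\lambda(z)s_m^*=h^{1+2/m}\pi(uzu^*)\to\phi_\lambda(uzu^*)$ as
$m\to\infty$. Now apply $\phi_\lambda$ to \eqref{down} and use \eqref{dom}. For
$\lambda$ large, and then $m$ large, we get
\[
\phi_\lambda\psi_\lambda(a)\leq s_m\phi_\lambda\psi_\lambda(b')s_m^*+3\epsilon
\leq s_mb's_m^*+4\epsilon.
\]
Take $t=\|r\|^{1/2}s_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The algebra $A\otimes\mathcal K$ also has nets as in Definition \ref{nc},
indexed by the pairs $(\lambda,m)$: compress to $M_m(A)$ and apply
$\psi_\lambda^i$ entrywise, then return by applying $\phi_\lambda^i$ entrywise.
The latter map has order 0 by \eqref{structure}. Let us denote these new nets
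again by $\psi_\lambda^i$ and $\phi_\lambda^i$.

Let $x=[a]$ and $y_i=[b_i]$, with $a,b_i\in(A\otimes\mathcal K)^+$, so that
$a\otimes1_{k_i}\precsim b_i\otimes1_{k_i}$. Let $\delta>0$ and
$\epsilon=\delta/(4n+5)$. By Proposition \ref{one}, for a large enough $\lambda$
there are $t_i\in A\otimes\mathcal K$ such that
\begin{equation}\label{sum}
a\leq\sum_{i=0}^n\phi_\lambda^i\psi_\lambda^i(a)+\epsilon
\leq\sum_{i=0}^nt_ib_it_i^*+\delta.
\end{equation}
With $d=(a-\delta)_+$ this yields
$d^3=d(a-\delta)d\leq\sum_{i}dt_ib_it_i^*d$, and so
$[(a-\delta)_+]\leq\sum_{i}[b_i]$. Letting $\delta\to0$ we obtain
$x\leq\sum_iy_i$.

Finally, $(k_i+1)x\leq k_iy_i$ implies $(k_i+1)x\leq(k_i+1)y_i$, so $Cu(A)$ has
$n$-comparison.
\end{proof}

\section{$\omega$-comparison and stability}

Increasing sequences in $Cu(A)$ have suprema \cite{cei}, so infinite sums make
sense there. The $\omega$-comparison property is defined like $n$-comparison,
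with a sequence $y_0,y_1,\dots$ in place of $y_0,\dots,y_n$. It is the property
from which the stability criterion and the corona factorization property are
derived in \cite{opr} and \cite[Section 3]{robert}. Since Proposition \ref{one}
makes no reference to $n$, it also yields $\omega$-comparison.

\begin{theorem}\label{omega}
For $i=0,1,2,\dots$, let $\psi_\lambda^i\colon A\to F_\lambda^i$ and
$\phi_\lambda^i\colon F_\lambda^i\to A$ be nets of c.p.c.\ maps over a common
index set, with $F_\lambda^i$ finite dimensional and $\phi_\lambda^i$ of order
0. Suppose that
\begin{equation}\label{series}
\lim_{N\to\infty}\limsup_\lambda
\Big\|a-\sum_{i=0}^N\phi_\lambda^i\psi_\lambda^i(a)\Big\|=0
\qquad(a\in A).
\end{equation}
If $x,y_i\in Cu(A)$ satisfy $k_ix\leq k_iy_i$ with $k_i\geq1$ for all $i$, then
$x\leq\sum_{i=0}^\infty y_i$.
\end{theorem}

\begin{proof}
Pass to nets on $A\otimes\mathcal K$ as before. Then \eqref{series} holds for
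all matrices over $\bigcup_mM_m(A)$. Hence, for each $i$, \eqref{dom} holds for
the positive ones among these matrices, and by density for all positive matrices
over $A\otimes\mathcal K$.

Let $x=[a]$ and $y_i=[b_i]$. The compressions of $a$ to $M_m(A)$ are Cuntz below
$a$ and converge to $a$, so we may assume that $a\in M_m(A)$. Given $\delta>0$,
choose $N$ such that
$a\leq\sum_{i=0}^N\phi_\lambda^i\psi_\lambda^i(a)+\delta/2$ for large $\lambda$.
Proposition \ref{one}, with $\epsilon=\delta/(8N+8)$, gives
$a\leq\sum_{i=0}^Nt_ib_it_i^*+\delta$. As after \eqref{sum}, we get
$[(a-\delta)_+]\leq\sum_{i=0}^\infty y_i$, and we let $\delta\to0$.
\end{proof}

\begin{remark}
Theorem \ref{omega} is a variant of \cite[Theorem 2]{robert} with different
hypotheses. There, both families of maps are assumed asymptotically of order 0.
Here the maps $\phi_\lambda^i$ are exactly of order 0, as in
\cite[Definition 3.10]{zz}, and no orthogonality condition is placed on the maps
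$\psi_\lambda^i$.
\end{remark}

\end{document}
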